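\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\mad}{mad}
\newcommand{\cd}{\chi_{\Delta}}
\newcommand{\cc}{\chi_{\star}}
\newcommand{\R}{\mathbb{R}}

\title{\MakeUppercase{Clustered Colouring of Linear Layouts and Sparse Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many colours are needed to colour graphs of given queue number, stack number, or maximum average degree so that every monochromatic component has bounded size. The answers are $2k+1$ for $k$-queue graphs, $k+2$ for $k$-stack graphs, and $\lfloor m/2\rfloor+1$ for graphs of maximum average degree at most $m$. They follow from two theorems. The first constructs $k$-queue graphs in which every $2k$-colouring has a vertex of large monochromatic degree, which solves a problem of Ossona de Mendez, Oum and Wood (2019). The second shows that a graph of maximum average degree less than $a_1+\cdots+a_c$ has a vertex partition whose $i$th part has maximum average degree less than $a_i$. This answers a question of Hendrey, Norin and Wood (2019) and closes the gaps left for these three classes by Hendrey and Wood (2019).
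\end{abstract}

\section{Introduction}

Defective and clustered colourings relax proper colouring by allowing a limited amount of monochromatic structure. Several problems that are out of reach for proper colourings have exact answers in these settings. Examples include the relaxed forms of Hadwiger's conjecture \cite{ekkos,demw} and the defective form of the Earth--Moon problem \cite{oow}. Wood \cite{survey} surveys the area.

Graphs with stack and queue layouts have resisted such exact answers. The usual route to a clustered colouring goes through small separators \cite{dn}, and there are expanders with three stacks or two queues \cite{dsw}. In this article we find the clustered chromatic number for every number of stacks and queues, and for every bound on the maximum average degree. The necessary definitions come first.

\subsection{Defective and Clustered Colourings}

All graphs are finite and simple. A \emph{$c$-colouring} of a graph $G$ is any function from $V(G)$ to a set of $c$ colours; adjacent vertices may receive the same colour. A \emph{monochromatic component} is a component of the subgraph induced by one colour class. A colouring has \emph{defect} $d$ if no vertex has more than $d$ neighbours of its own colour. It has \emph{clustering} $t$ if no monochromatic component has more than $t$ vertices.

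The \emph{defective chromatic number} $\cd(\mathcal G)$ of a graph class $\mathcal G$ is the least $c$ for which there is a $d$ such that every graph in $\mathcal G$ has a $c$-colouring with defect $d$. The \emph{clustered chromatic number} $\cc(\mathcal G)$ is defined in the same way with clustering in place of defect. Writing $\chi(\mathcal G)$ for the largest chromatic number in $\mathcal G$, we have $\cd(\mathcal G)\le\cc(\mathcal G)\le\chi(\mathcal G)$.

A \emph{list assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colours, and an \emph{$L$-colouring} gives each $v$ a colour from $L(v)$. A graph is \emph{$c$-choosable with clustering $t$} if it has an $L$-colouring with clustering $t$ whenever all lists have size at least $c$.

The \emph{maximum average degree} $\mad(G)$ is the maximum of $2|E(H)|/|V(H)|$ over the subgraphs $H$ of $G$ with at least one vertex, and is $0$ if $G$ has no vertices. Let $\mathcal M_m$ be the class of graphs $G$ with $\mad(G)\le m$.

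\subsection{Linear Layouts}

Fix a total order $\prec$ on $V(G)$. Two edges $vw$ and $xy$ \emph{cross} if $v\prec x\prec w\prec y$ and \emph{nest} if $v\prec x\prec y\prec w$. A \emph{stack} is a set of edges no two of which cross, and a \emph{queue} is a set of edges no two of which nest. An \emph{$(s,q)$-layout} of $G$ is a total order on $V(G)$ together with a partition of $E(G)$ into $s$ stacks and $q$ queues, some of which may be empty. Let $\mathcal L_{s,q}$ be the class of graphs with an $(s,q)$-layout. The \emph{$k$-stack graphs} form the class $\mathcal S_k:=\mathcal L_{k,0}$ and the \emph{$k$-queue graphs} form the class $\mathcal Q_k:=\mathcal L_{0,k}$.

A graph is \emph{levelled planar} if it has a crossing-free straight-line drawing with its vertices on parallel lines, called \emph{layers}, in which each edge joins two consecutive layers. Such a graph is bipartite, since its vertices can be coloured by the parity of their layer.

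Dujmovi\'c, Morin and Yelle \cite{dmy} bound the layered pathwidth of 3-track graphs by finding a path that spirals around the three tracks. The spiral determines layers such that every edge that skips a layer has an endpoint on the spiral, and cutting along the spiral leaves a levelled planar graph. A single queue has a similar shape, by the characterization of Heath and Rosenberg \cite{hr}. In \cite{dmy} the point is that the spiral is cheap, because it has one vertex per layer. Our lower-bound construction resembles this picture. A few vertices with layer-skipping edges destroy the parity of the layers, and we show that this can be made to cost an extra colour in every queue.

\subsection{Summary of Earlier and New Bounds}

Table~\ref{tab:summary} lists the best previous bounds that we know of, together with ours.

\begin{table}[ht]
\centering
\begin{tabular}{|l@{\hspace{2em}}l|}\hline
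\multicolumn{2}{|l|}{$k$-Queue Graphs}\\ \hline
$2k+1\le\chi(\mathcal Q_k)\le 4k$ & \cite{dw}\\
$k+1\le\cd(\mathcal Q_k)\le 2k+1$ & \cite{oow}\\
$\cc(\mathcal Q_k)\le\lceil 8k/3\rceil$ & \cite{hw}\\
$\cd(\mathcal Q_k)=\cc(\mathcal Q_k)=2k+1$ & \textbf{Corollary~\ref{cor:exact}(a)}\\ \hline
\multicolumn{2}{l}{}\\ \hline
\multicolumn{2}{|l|}{$k$-Stack Graphs}\\ \hline
$\cd(\mathcal S_k)=k+1$ & \cite{oow}\\
$k+2\le\cc(\mathcal S_k)\le\lceil(4k+4)/3\rceil$ & \cite{survey,hw}\\
$\cc(\mathcal S_k)=k+2$ & \textbf{Corollary~\ref{cor:exact}(b)}\\ \hline
\multicolumn{2}{l}{}\\ \hline
\multicolumn{2}{|l|}{Maximum Average Degree at most $m$}\\ \hline
$\cd(\mathcal M_m)=\lfloor m/2\rfloor+1$ & \cite{hs}\\
$\cc(\mathcal M_m)\le\lfloor 2m/3\rfloor+1$ & \cite{hw}\\
$\cc(\mathcal M_m)=\lfloor m/2\rfloor+1$ & \textbf{Corollary~\ref{cor:exact}(c)}\\ \hline
\end{tabular}
\caption{Defective and clustered chromatic numbers of linear layouts and sparse graphs.}
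\label{tab:summary}
\end{table}

The top block concerns queues. Dujmovi\'c and Wood \cite{dw} asked for the largest chromatic number of a $k$-queue graph. Ossona de Mendez, Oum and Wood \cite{oow} studied the defective version, and left its value open between $k+1$ and $2k+1$. Their lower bound comes from the standard construction, which spends one queue on a dominant vertex and gains one colour. Part~(a) of our first theorem gains two colours per queue. Part~(b) does the same in the presence of stacks.

\begin{thm}\label{thm:lower}
Let $d\ge1$ and $q\ge0$ be integers.
\begin{enumerate}
\item[(a)] Some $q$-queue graph has no $2q$-colouring with defect $d$.
\item[(b)] For each integer $s\ge1$, some graph with an $(s,q)$-layout has no $(s+2q+1)$-colouring with clustering $d$.
\end{enumerate}
\end{thm}

In all three blocks, the previous upper bound on $\cc$ comes from the theorem of Hendrey and Wood \cite{hw} that $\lfloor\frac23\mad(G)\rfloor+1$ colours suffice. They left open where the truth lies between $\frac12\mad(G)$ and $\frac23\mad(G)$. A related question of Hendrey, Norin and Wood, posed at the 2019 Barbados Graph Theory Workshop (see \cite{ns}), asks whether every graph with $\mad(G)<a+b$ has a vertex partition into two parts of maximum average degree less than $a$ and less than $b$. Nadara and Smulewicz \cite{ns} proved this for $a=1$ and $a=2$. Our second theorem proves it in general, for any number of parts and with lists.

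\begin{thm}\label{thm:partition}
Let $G$ be a graph, let $L$ be a list assignment for $G$, and let $a_i>0$ be a real number for each colour $i$. If
\[
  \sum_{i\in L(v)}a_i>\mad(G)\qquad\text{for every }v\in V(G),
\]
then $G$ has an $L$-colouring in which, for every colour $i$, the vertices of colour $i$ induce a subgraph of maximum average degree less than $a_i$.
\end{thm}

A graph whose maximum average degree is bounded away from 2 from below has small components. This gives the next statement.

\begin{cor}\label{cor:choosable}
For all integers $c,t\ge1$, every graph $G$ with $\mad(G)<\frac{2t}{t+1}\,c$ is $c$-choosable with clustering $t$.
\end{cor}

Under exactly this hypothesis, Hendrey and Wood \cite{hw} obtained defect $t-1$, which does not bound the size of the components when $t\ge3$. Combining the two theorems gives the new entries of Table~\ref{tab:summary}.

\begin{cor}\label{cor:exact}
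Let $k\ge1$, $s\ge1$ and $q\ge0$ be integers and let $m\ge0$ be real.
\begin{enumerate}
\item[(a)] $\cd(\mathcal Q_k)=\cc(\mathcal Q_k)=2k+1$. Every $k$-queue graph is $(2k+1)$-choosable with clustering $2k$.
\item[(b)] $\cc(\mathcal L_{s,q})=s+2q+2$, and in particular $\cc(\mathcal S_k)=k+2$. Every graph in $\mathcal L_{s,q}$ is $(s+2q+2)$-choosable with clustering $s+2q+1$.
\item[(c)] $\cc(\mathcal M_m)=\lfloor m/2\rfloor+1$.
\end{enumerate}
\end{cor}

An explicit construction proves Theorem~\ref{thm:lower}. Theorem~\ref{thm:partition} needs a different device, in which vertices are given real heights.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Fix $d\ge1$. When proving part~(a), call a colouring \emph{good} if it has defect $d$. When proving part~(b), call it \emph{good} if it has clustering $d$. We use only two properties, and both hold in either case:
\begin{enumerate}
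\item[(G1)] In a good colouring, each vertex has at most $d$ neighbours of its own colour.
\item[(G2)] The restriction of a good colouring to a subgraph is good.
\end{enumerate}

We start with the standard step \cite{ekkos,hs,oow}. Let $H^+$ consist of $d+1$ disjoint copies of a graph $H$ and one new vertex adjacent to all of their vertices.

\begin{lem}\label{lem:cone}
If $H$ has no good $c$-colouring, then $H^+$ has no good $(c+1)$-colouring.
\end{lem}

\begin{proof}
Consider a good $(c+1)$-colouring of $H^+$. By (G1), some copy of $H$ avoids the colour of the new vertex. By (G2), that copy has a good $c$-colouring.
\end{proof}

The next lemma is the new step.

\begin{lem}\label{lem:spiral}
Let $c\ge0$. If $H\in\mathcal L_{s,q}$ has no good $c$-colouring, then some $H'\in\mathcal L_{s,q+1}$ has no good $(c+2)$-colouring.
\end{lem}

\begin{proof}
To \emph{link} two vertices $x$ and $y$ is to add $2d+1$ new disjoint copies of $H$ and to join every vertex of these copies to both $x$ and $y$. Build $H'$ as follows; see Figure~\ref{fig:spiral}.
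\begin{enumerate}
\item Take vertices $u,v,a_1,\ldots,a_{d+1}$ and the edges $ua_1,\ldots,ua_{d+1}$.
\item Link $u$ and $v$. Let $M$ be the set of vertices added.
\item For each $i\in\{1,\ldots,d+1\}$, link $a_i$ and $v$. Let $B_i$ be the set of vertices added.
\end{enumerate}
Call an edge of $H'$ \emph{new} if it does not lie inside a copy of $H$. Consider the four layers
\[
  \{u\},\qquad \{a_1,\ldots,a_{d+1}\}\cup M,\qquad B_1\cup\cdots\cup B_{d+1},\qquad \{v\}.
\]
The new edges from $M$ to $v$ skip a layer, and every other new edge joins two consecutive layers. Thus new edges lead from $u$ to $v$ both in two steps and in three steps.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.7cm,
  vtx/.style={circle,fill,inner sep=1.6pt},
  box/.style={draw,minimum width=1.1cm,minimum height=.55cm}]
\node[vtx,label=below:$u$] (u) at (0,0) {};
\node[vtx,label=below:$a_1$] (a1) at (1.1,0) {};
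\node[vtx,label=below:$a_2$] (a2) at (1.8,0) {};
\node[box] (M) at (2.7,0) {$M$};
\node[box] (B1) at (4,0) {$B_1$};
\node[box] (B2) at (5,0) {$B_2$};
\node[vtx,label=below:$v$] (v) at (6.3,0) {};
\draw (u) to[bend left=45] (a1);
\draw (u) to[bend left=45] (a2);
\draw (u) to[bend left=45] (M.north);
\draw (a1) to[bend left=45] (B1.north);
\draw (a2) to[bend left=45] (B2.north);
\draw[very thick] (M.north) to[bend left=45] (v);
\draw (B1.north) to[bend left=45] (v);
\draw (B2.north) to[bend left=45] (v);
\foreach \x in {0.55,3.35,5.7} {\draw[dashed,gray] (\x,-.7) -- (\x,.15);}
\end{tikzpicture}
\caption{The graph $H'$ for $d=1$. Each box holds $2d+1$ copies of $H$, and an arc at a box stands for an edge to every vertex in it. Dashed lines separate the layers, and the heavy arc skips a layer.}
\label{fig:spiral}
\end{figure}

Suppose that $H'$ has a good $(c+2)$-colouring. We claim that linked vertices $x$ and $y$ have the same colour. Otherwise, by (G1), at most $2d$ of the vertices added when linking them have the colour of $x$ or the colour of $y$. One of the $2d+1$ copies of $H$ then uses only the other $c$ colours, which is impossible by (G2). This proves the claim. Hence $u$ has the colour of $v$, and so does every $a_i$. Now $u$ has $d+1$ neighbours of its own colour, contrary to (G1).

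It remains to lay out $H'$. Order the vertices layer by layer, as
\[
  u\prec a_1\prec\cdots\prec a_{d+1}\prec M\prec B_1\prec\cdots\prec B_{d+1}\prec v .
\]
Within $M$ and within each $B_i$, place the copies of $H$ one after another, each in the order of a fixed $(s,q)$-layout of $H$. Edges of different copies neither cross nor nest, so all the copies can share the same $s$ stacks and $q$ queues.

The new edges can be listed by their left endpoints:
\begin{itemize}
\item those with left endpoint $u$ have their right endpoints in $\{a_1,\ldots,a_{d+1}\}\cup M$;
\item those with left endpoint $a_i$ have their right endpoints in $B_i$;
\item all the others have their left endpoints in $M\cup B_1\cup\cdots\cup B_{d+1}$ and have right endpoint $v$.
\end{itemize}
So if $xy$ and $x'y'$ are new edges with $x\prec y$, $x'\prec y'$ and $x\prec x'$, then $y\preceq y'$. No two new edges nest, and they form one additional queue.
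\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The one-vertex graph is in $\mathcal L_{0,0}$ and has no $0$-colouring. Applying Lemma~\ref{lem:spiral} to it $q$ times proves part~(a).

For part~(b), let $H_0$ be the path with $d+1$ vertices, which has no $1$-colouring with clustering $d$. Let $H_j:=H_{j-1}^+$ for $j\ge1$. By Lemma~\ref{lem:cone}, $H_s$ has no good $(s+1)$-colouring.

Order $H_0$ along the path. Order $H_j$ by placing its new vertex first, followed by the copies of $H_{j-1}$ one after another. The edges at the new vertex form a stack, and the copies can share their stacks. The edges in copies of $H_0$ join consecutive vertices, so they cross nothing and can go in any stack. Therefore $H_s\in\mathcal L_{s,0}$ for $s\ge1$. Applying Lemma~\ref{lem:spiral} to $H_s$ a total of $q$ times proves part~(b).
\end{proof}

\section{Proof of Theorem~\ref{thm:partition}}\label{sec:upper}

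Lov\'asz \cite{lovasz} proved the analogue of Theorem~\ref{thm:partition} for maximum degree by minimizing a weighted count of monochromatic edges. That argument compares the degree of a vertex in its colour class with its degree in $G$, and the latter may be far larger than $\mad(G)$. Hakimi's theorem \cite{hakimi} suggests a remedy, which is to charge each edge to its endpoints so that no vertex pays much more than $\mad(G)/2$. The difficulty is that the two ends of an edge then value it differently, so there is no common quantity to minimize.

We overcome this by using charges of a special form. Given positive vertex weights $w$, the \emph{share} of $v$ in an edge $uv$ is
\[
  \theta(v,u):=\frac{w(u)}{w(u)+w(v)}.
\]
One can think of $\ln w(v)$ as the height of $v$. An edge between equal heights is split evenly, and a steep edge is paid for almost entirely by its lower end. The shares satisfy two identities:
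\begin{align}
  \theta(v,u)+\theta(u,v)&=1, \label{eq:sum}\\
  w(v)\,\theta(v,u)&=w(u)\,\theta(u,v). \label{eq:sym}
\end{align}
Identity~\eqref{eq:sum} lets us count edges, and identity~\eqref{eq:sym} provides the common quantity.

Shares of this form are the winning probabilities in the ranking model of Zermelo \cite{zermelo} and Bradley and Terry \cite{bt}. The proof of the next lemma is a version of the maximum-likelihood argument for that model. Weighted local search with specially chosen vertex weights has also been used for majority colourings of digraphs \cite{gkp,ks}, where the weights come from an eigenvector.

\begin{lem}\label{lem:weights}
For every graph $G$ and every real $\rho>\mad(G)/2$, there are weights $w:V(G)\to\R_{>0}$ such that
\[
  \sum_{u\in N(v)}\theta(v,u)\le\rho\qquad\text{for every }v\in V(G).
\]
\end{lem}

We first deduce the theorem and then return to the lemma.

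\begin{proof}[Proof of Theorem~\ref{thm:partition}]
We may assume that $G$ has a vertex. Let $A(v):=\sum_{i\in L(v)}a_i$. Choose $\rho$ with $\mad(G)<2\rho<A(v)$ for all $v$, and let $w$ be given by Lemma~\ref{lem:weights}. By \eqref{eq:sym}, the number
\[
  \omega(uv):=w(v)\,\theta(v,u)
\]
depends only on the edge $uv$ and not on the order of its endpoints. Among the finitely many $L$-colourings of $G$, let $\varphi$ minimize
\[
  \Phi(\varphi):=\sum_{\substack{uv\in E(G)\\ \varphi(u)=\varphi(v)}}\frac{\omega(uv)}{a_{\varphi(v)}} .
\]
For a vertex $v$ and a colour $j$, let $S_j(v)$ be the sum of $\theta(v,u)$ over the neighbours $u$ of $v$ with $\varphi(u)=j$.

Fix a vertex $v$ and let $i=\varphi(v)$. Recolouring $v$ with a colour $j\in L(v)$ changes $\Phi$ by
\[
  w(v)\left(\frac{S_j(v)}{a_j}-\frac{S_i(v)}{a_i}\right).
\]
This change is non-negative, so $a_j\,S_i(v)\le a_i\,S_j(v)$. Summing over $j\in L(v)$ and applying Lemma~\ref{lem:weights} gives
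\[
  A(v)\,S_i(v)\le a_i\sum_{j\in L(v)}S_j(v)\le a_i\sum_{u\in N(v)}\theta(v,u)\le a_i\,\rho .
\]
Since $2\rho<A(v)$, it follows that
\begin{equation}\label{eq:local}
  S_i(v)<a_i/2\qquad\text{for every vertex $v$ of colour $i$}.
\end{equation}

Now let $H$ be a subgraph of $G$ with at least one vertex, all of whose vertices have colour $i$. By \eqref{eq:sum} and \eqref{eq:local},
\[
  |E(H)|=\sum_{v\in V(H)}\ \sum_{u\in N_H(v)}\theta(v,u)\le\sum_{v\in V(H)}S_i(v)<\frac{a_i}{2}\,|V(H)| .
\]
Thus $H$ has average degree less than $a_i$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $V:=V(G)$ and $\mu:=\mad(G)/2$. For a vector of heights $y\in[0,\infty)^V$, define
\[
  F(y):=\rho\sum_{v\in V}y_v+\sum_{uv\in E(G)}\ln\left(e^{-y_u}+e^{-y_v}\right).
\]
We first show that $F$ attains a minimum on $[0,\infty)^V$. For $\tau\ge0$, let $V_\tau:=\{v\in V:y_v>\tau\}$. The set $V_\tau$ induces at most $\mu|V_\tau|$ edges, so
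\[
  \sum_{uv\in E(G)}\min\{y_u,y_v\}=\int_0^\infty|E(G[V_\tau])|\,d\tau\le\mu\int_0^\infty|V_\tau|\,d\tau=\mu\sum_{v\in V}y_v .
\]
Also $\ln(e^{-y_u}+e^{-y_v})\ge-\min\{y_u,y_v\}$. Hence
\[
  F(y)\ge(\rho-\mu)\sum_{v\in V}y_v .
\]
As $\rho>\mu$ and $F$ is continuous, the set $\{y\in[0,\infty)^V:F(y)\le F(0)\}$ is non-empty and compact. So $F$ has a minimizer $y$.

Let $w(v):=e^{y_v}$ for each $v\in V$. Increasing one coordinate of $y$ keeps it in $[0,\infty)^V$, so for every $v\in V$,
\[
  0\le\frac{\partial F}{\partial y_v}(y)
   =\rho-\sum_{u\in N(v)}\frac{e^{-y_v}}{e^{-y_u}+e^{-y_v}}
   =\rho-\sum_{u\in N(v)}\frac{w(u)}{w(u)+w(v)} .
\]
This is the required inequality.
\end{proof}

The two corollaries now follow quickly.

\begin{proof}[Proof of Corollary~\ref{cor:choosable}]
Apply Theorem~\ref{thm:partition} with $a_i=2t/(t+1)$ for every colour $i$. A monochromatic component with more than $t$ vertices would contain a tree with exactly $t+1$ vertices. Such a tree has average degree $2t/(t+1)$, which the theorem rules out.
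\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Taking $c=r+1$ and $t=r$ in Corollary~\ref{cor:choosable} shows that, for every integer $r\ge1$,
\begin{equation}\label{eq:r}
  \mad(G)<2r\quad\Longrightarrow\quad G\text{ is $(r+1)$-choosable with clustering $r$}.
\end{equation}

We recall the usual edge counts for a layout whose vertices are numbered $1,\ldots,n$ in order. Two distinct edges whose endpoints have the same sum are nested, so a queue has fewer than $2n$ edges. For stacks, suppose $n\ge3$ and view the vertices as the corners of a convex $n$-gon. At most $n$ edges are sides of this polygon, and each stack contains at most $n-3$ diagonals. So $s\ge1$ stacks hold fewer than $(s+1)n$ edges in total, and this is also clear for $n\in\{1,2\}$.

Layouts are inherited by subgraphs. Therefore $\mad(G)<4k$ for $G\in\mathcal Q_k$, and $\mad(G)<2(s+2q+1)$ for $G\in\mathcal L_{s,q}$. The upper bounds in (a) and (b) are \eqref{eq:r} with $r=2k$ and $r=s+2q+1$, respectively. The lower bounds follow from Theorem~\ref{thm:lower}, since $d$ is arbitrary there.

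For (c), let $r=\lfloor m/2\rfloor$. Since $m<2(r+1)$, there is an integer $t$, depending only on $m$, with $m<\frac{2t}{t+1}(r+1)$. Corollary~\ref{cor:choosable} then gives $\cc(\mathcal M_m)\le r+1$.

The matching lower bound is known \cite{hs}, and we include the argument. Apply the operation $H\mapsto H^+$ to the one-vertex graph $r$ times. By Lemma~\ref{lem:cone}, the result has no $r$-colouring with defect $d$. Charge each edge to the endpoint that was present before the edge was added. Each vertex is charged at most once per application, so the graph has maximum average degree at most $2r\le m$.
\end{proof}

\section{Conclusions}

We have determined the clustered chromatic number of graphs with any given numbers of stacks and queues, and of graphs with any given maximum average degree. Corollary~\ref{cor:choosable} applies to other sparse classes too. A union of $k$ planar graphs has maximum average degree less than $6k$, so by \eqref{eq:r} it is $(3k+1)$-choosable with clustering $3k$. For the Earth--Moon case $k=2$, this gives 7 colours with clustering 6, where the previous bound was 8 colours \cite{hw}. We do not know whether 7 is optimal. We also do not know whether the clustering in Corollary~\ref{cor:exact}(a) can be made independent of $k$.

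The question of Dujmovi\'c and Wood about \emph{proper} colourings of $k$-queue graphs remains open. Balko and Poljak \cite{bp} showed that $\chi(\mathcal Q_k)\ge2k+2$ for $k\ge3$. We end by observing that one of their examples can be amplified, so that $\chi(\mathcal Q_k)$ exceeds $\cc(\mathcal Q_k)$ by a constant factor for large $k$.

We use two published facts. First, the edges of an ordered graph can be partitioned into $k$ queues if and only if no $k+1$ of them pairwise nest \cite{hr}. Second, for each $n\ge6$ there is an ordered graph on $4n$ vertices with no $n$ pairwise nested edges and no independent set of size 3 \cite{bp}.

\begin{prop}
For every $k\ge6$, $\chi(\mathcal Q_k)\ge12\lfloor 2k/11\rfloor$.
\end{prop}

\begin{proof}
Taking $n=6$ gives a 5-queue graph $H$ with 24 vertices and no independent set of size 3. Let $t=\lfloor2k/11\rfloor$. Form $G$ by replacing each vertex of $H$ with a \emph{block}, which is a clique of $t$ consecutive vertices, and replacing each edge of $H$ with all edges between the two blocks. Then $G$ has $24t$ vertices and no independent set of size 3, so $\chi(G)\ge12t$.

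Consider a set of pairwise nested edges of $G$. Those that lie inside a block all lie inside the same block, so there are at most $\lfloor t/2\rfloor$ of them. Among those that come from one fixed queue of $H$, consider the outermost and the innermost. The corresponding edges of $H$ do not nest, so they have the same left endpoint or the same right endpoint. Hence all the edges in our set that come from this queue have their left endpoints in one block, or all have their right endpoints in one block. There are therefore at most $t$ of them. The whole set has size at most $5t+\lfloor t/2\rfloor\le k$, so $G\in\mathcal Q_k$.
\end{proof}

Thus $\chi(\mathcal Q_k)\ge\frac{24}{11}k-12$, and the correct coefficient of $k$ is still unknown.

\end{document}
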